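\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\ue}{\mathbf u}
\newcommand{\ve}{\mathbf v}
\newcommand{\g}{\mathbf g}
\newcommand{\ee}{\mathbf e}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\meas}{\operatorname{meas}}

\begin{document}
\title{On steady Navier--Stokes flows with infinite Dirichlet integral\\ in $2D$ exterior domains\footnote{2020 {\it Mathematics Subject Classification}: 76D05, 35Q30, 35B40. {\it Key words}: stationary Navier--Stokes equations, plane exterior domains, boundedness, stagnation points.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
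\maketitle

\begin{abstract}
We consider stationary Navier--Stokes flows in a plane exterior domain without assuming that the Dirichlet integral is finite. We prove that a flow is bounded if and only if it grows sublinearly and the mean angular velocity of every disk of radius $\rho$ is $O(1/\rho)$. In particular, every solution in $BMO$ is bounded. If the vorticity tends to zero and a growth condition determined by the flux holds, the flow is bounded if and only if the pressure is bounded from below at the stagnation points. If, moreover, the speed stays away from zero, the Dirichlet integral is finite.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be an exterior domain and let $(\ue,p)$ be a smooth solution to the Navier--Stokes system
\begin{equation}\label{NS}
-\nu\Delta\ue+(\ue\cdot\nabla)\ue+\nabla p=\mathbf 0,\qquad \dv\ue=0\qquad\text{in }\Omega .
\end{equation}
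No boundary condition is imposed. We fix $R_0$ so that $\Omega_0=\{|x|\ge R_0\}\subset\Omega$, write $r=|x|$, and denote by
$$
\omega=\partial_1u_2-\partial_2u_1,\qquad \Phi=p+\tfrac12|\ue|^2,\qquad \F=\int_{|x|=R_0}\ue\cdot\ee_r\,ds
$$
the vorticity, the total head pressure and the total flux. The symbols $o$ and $O$ refer to $r\to\infty$ and are uniform in the polar angle.

The solutions constructed by J.~Leray \cite{Ler} are $D$-solutions, i.e.,
\begin{equation}\label{D}
\int_{\Omega_0}|\nabla\ue|^2dx<\infty .
\end{equation}
For a general vector field, \eqref{D} does not imply boundedness. D.~Gilbarg and H.~Weinberger \cite{GW} showed that the pressure of a $D$-solution has a limit at infinity, and C.~Amick \cite{Am} proved that the velocity is bounded if it vanishes on $\partial\Omega$. The general case was settled by M.~Korobkov, K.~Pileckas and R.~Russo \cite[Theorem~1]{KPR}: {\it every $D$-solution is bounded in $\Omega_0$}. In \cite{KPR2} they proved that {\it every $D$-solution converges uniformly to a constant vector}. Quantitative estimates for the means of $\ue$ over two circles were found in \cite{GKR} and refined in \cite{KZ}. They involve the Dirichlet integral over the whole annulus between the circles.

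Less is known when \eqref{D} fails. H.~Kozono, Y.~Terasawa and Y.~Wakasugi \cite[Theorem~1.1, Lemma~2.1]{KTW} proved that
\begin{equation}\label{KTW}
\nabla\ue\in L^q(\Omega_0),\ \ 2<q<\infty\quad\Longrightarrow\quad \ue=o(r^{1-2/q}),\quad \omega=o(r^{-1/q-1/q^2}).
\end{equation}
Such solutions may be unbounded, as is shown by the spiral flows of G.~Hamel \cite{Ham}:
\begin{equation}\label{Hamel}
\ue=\frac{\F}{2\pi r}\,\ee_r+r^\beta\ee_\theta,\qquad \omega=(1+\beta)r^{\beta-1},\qquad \beta=1+\frac{\F}{2\pi\nu}.
\end{equation}
Here $p\sim r^{2\beta}/(2\beta)$ if $\beta>0$, and $p\sim\log r$ if $\beta=0$.

In this paper we replace \eqref{D} by conditions which are necessary as well as sufficient for boundedness. Extend $\ue$ by zero for $|x|<R_0$, and put
\begin{equation}\label{M}
\M(\ue)=\sup_{x\in\R^2,\ \rho>0}\ \frac1{\rho^{3}}\,\biggl|\int_{B(x,\rho)}(y-x)^\perp\cdot\ue(y)\,dy\biggr|,
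\end{equation}
where $(a_1,a_2)^\perp=(-a_2,a_1)$. The integral is the angular momentum of the disk about its center. So $\M(\ue)<\infty$ means that disks of radius $\rho$ rotate with mean angular velocity at most $C/\rho$. Our first main result holds for every flux.

\begin{Theorem}\label{T1}
A solution to \eqref{NS} is bounded in $\Omega_0$ if and only if $\ue=o(r)$ and $\M(\ue)<\infty$.
\end{Theorem}

Neither condition can be relaxed by a power. The flow $(x_1,-x_2)$ grows linearly and has $\M(\ue)<\infty$. For $0<\beta<1$ the flow \eqref{Hamel} is sublinear and unbounded, and the quantity under the supremum in \eqref{M} is at most $C(1+\rho)^\beta$.

\begin{Corollary}\label{C1}
If a solution to \eqref{NS}, extended by zero, belongs to $BMO(\R^2)$ or, more generally, satisfies $\nabla\ue\in\dot B^{-1}_{\infty,\infty}(\R^2)$, then it is bounded. In particular, $\ue$ is bounded if $\nabla\ue\in L^{2,\infty}(\Omega_0)$, or if
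$$\sup_{R\ge R_0}\int_{R<|x|<2R}|\nabla\ue|^2dx<\infty.$$
\end{Corollary}

This contains Theorem~1 of \cite{KPR}. It is the endpoint result among norms which, like the Dirichlet norm, are invariant under translations and dilations, since the Besov norm is well known to be the weakest of them. The proof in \cite{KPR} starts from the boundedness of the pressure, which is not available here. Indeed, for $\beta=0$ the flow \eqref{Hamel} satisfies all the assumptions of Corollary~\ref{C1}, its pressure is unbounded, and its velocity has no limit.

The second result goes beyond scale invariant classes. Put $\F_-=\max\{-\F,0\}$ and assume that
\begin{equation}\label{H}
\omega=o(1),\qquad \ue=o\bigl(r^{1-\F_-/(2\pi\nu)}\bigr).
\end{equation}
For $\F\ge0$ the second condition is just sublinear growth. For $\F<0$ it says that $\ue$ is of smaller order than $r^\beta$, with $\beta$ as in \eqref{Hamel}. A {\it stagnation point} is a point where $\ue=\mathbf 0$.

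\begin{Theorem}\label{T2}
Let a solution to \eqref{NS} satisfy \eqref{H}. Then $\Phi$ is bounded from above in $\Omega_0$, and
\begin{equation}\label{univ}
\omega\in L^{3,\infty}(\Omega_0),\qquad \omega=O(r^{-1/2}),\qquad \ue=O(r^{1/3}).
\end{equation}
Moreover, the following assertions are equivalent:

{\rm(i)} $\ue$ is bounded in $\Omega_0$;

{\rm(ii)} $p$ is bounded in $\Omega_0$;

{\rm(iii)} $p$ is bounded from below on the set of stagnation points in $\Omega_0$.

\noindent In particular, a solution without stagnation points near infinity is bounded.
\end{Theorem}

If the absence of stagnation is quantitative, then \eqref{D} turns from an assumption into a conclusion.

\begin{Theorem}\label{T3}
Let a solution to \eqref{NS} satisfy \eqref{H} and $\liminf_{x\to\infty}|\ue(x)|>0$. Then it is a $D$-solution, and it converges uniformly to a nonzero vector.
\end{Theorem}

By \eqref{KTW} and Lemma~\ref{Lthird} below, we have

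\begin{Corollary}\label{C2}
Condition \eqref{H}, and hence Theorems~\ref{T2} and~\ref{T3}, apply in each of the following cases:

{\rm(a)} $\nabla\ue\in L^q(\Omega_0)$ with $2<q<\infty$, and $\F\ge-4\pi\nu/q$;

{\rm(b)} $\ue=O(r^\beta)$ with $0\le\beta<1/3$, and $\F>-2\pi\nu(1-\beta)$.
\end{Corollary}

For $0\le\beta<1$ the flows \eqref{Hamel} have no stagnation points and violate the conclusions of both theorems. They show that $o$ cannot be replaced by $O$ in the second condition of \eqref{H}, and that neither flux threshold in Corollary~\ref{C2} can be lowered. Theorem~\ref{T3} may be viewed as a viscous counterpart, in an exterior domain, of the theorem of F.~Hamel and N.~Nadirashvili \cite{HN} on Euler flows without stagnation.

We do not know whether (iii) holds automatically under \eqref{H}, nor whether the first condition in \eqref{H} follows from the second. Theorem~\ref{T2} shows that an unbounded solution satisfying \eqref{H} would have to contain a sequence of eddies with central pressures tending to $-\infty$.

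The proofs use the function $\gamma=\Phi-\omega\psi$, where $\psi$ is the stream function, and its monotonicity along the level lines of $\omega$. Both are due to Amick \cite{Am}. We show that $\gamma$ is bounded unless $\omega$ has a fixed sign near infinity. We deduce that $\Phi$ is bounded from above and can be very negative only inside closed streamlines. Where $-p$ is much larger than $|\Phi|$, the function $\log(-p)$ solves a uniformly elliptic equation with a small right-hand side, and this prevents the velocity from growing. That equation comes from the equation for the direction of the flow, whose inviscid form is used in \cite{HN}; see also \cite{GLXX} for related pressure estimates.

\section{Notations and preliminaries}

After scaling we may assume that $\nu=1$ and $R_0=1$. The assumptions and conclusions of the theorems are not affected by an enlargement of $R_0$, by rotations, or by a reflection, which changes the sign of $\omega$. We write $B_R=B(0,R)$, $C_R=\partial B_R$, and denote by $\bar f(r)$ the mean of $f$ over $C_r$. Constants $C,c>0$ may depend on the solution. We put
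$$
S(R)=\max\Bigl\{1,\ \max_{1\le|x|\le R}|\ue|\Bigr\},\qquad L=\Delta-\ue\cdot\nabla .
$$
Fix a smooth function $0\le\chi\le1$ which vanishes near $\overline B_1$ and equals $1$ outside $B_2$.

Solutions to \eqref{NS} are real analytic. By interior regularity (see \cite{Galdi}) and scaling, if $K\ge1$ and $|\ue|\le K$ in $B(x,1/K)\subset\Omega_0$, then
\begin{equation}\label{reg}
|\nabla\ue(x)|\le CK^2,\qquad|\nabla^2\ue(x)|\le CK^3 .
\end{equation}

Locally $\ue=\nabla^\perp\psi$, where $\psi=\psi_0-\frac{\F}{2\pi}\theta$, the function $\psi_0$ is single-valued, and $\theta$ is a branch of the polar angle. The equations give
\begin{equation}\label{id}
\nabla\Phi=\nabla^\perp\omega+\omega\nabla\psi,\qquad L\omega=0,\qquad L\Phi=\omega^2,\qquad L\psi=\Delta\psi=\omega .
\end{equation}
Where $\ue\ne\mathbf0$, let $\vartheta$ be a local branch of the argument of $\ue$. Then $(\ue\cdot\nabla)\ue=|\ue|^2\nabla^\perp\vartheta$, whence
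\begin{equation}\label{angle}
|\ue|^2\nabla\vartheta=\nabla\omega+\nabla^\perp p,\qquad \dv\frac{\nabla p-\nabla^\perp\omega}{|\ue|^2}=0 .
\end{equation}

\subsection{A linear elliptic equation}

Fix $q_0=21/10$. Let $A_0=B_1$, $A_j=B_{2^j}\setminus B_{2^{j-1}}$ for $j\ge1$, and
$$\|\g\|_*=\sum_{j\ge0}2^{j(1-2/q_0)}\|\g\|_{L^{q_0}(A_j)}.$$

\begin{Lemma}\label{Llin}
Let $b$ be measurable, $0<b_0\le b\le 1/b_0$, and $\|\g\|_*<\infty$. Then the equation $\dv(b\nabla v+\g)=0$ has a solution in $\R^2$ with $|v|\le C(b_0)\|\g\|_*$. If a solution in a neighborhood of infinity is bounded or has finite Dirichlet integral, then near infinity it has both properties, and it has a limit.
\end{Lemma}

\begin{proof}
First let $\g=\mathbf 0$ near infinity. Inversion preserves the form of the equation, and a point is removable for bounded solutions and for solutions with finite Dirichlet integral. Hence such a solution has both properties, is continuous at infinity, and obeys the maximum principle outside a disk.

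In general put $\g_j=\g 1_{A_j}$ and $n_j=2^{j(1-2/q_0)}\|\g_j\|_{L^{q_0}}$. The Lax--Milgram lemma gives a solution $v_j$ in $\R^2$ corresponding to $\g_j$, with $\|\nabla v_j\|_{L^2}\le Cn_j$ and zero mean over $B_{2^{j+2}}$. By Poincar\'e's inequality and \cite[Theorem~8.17]{GT}, $|v_j|\le Cn_j$ in $B_{2^{j+1}}$. By the first paragraph this bound holds everywhere. So $v=\sum v_j$ is bounded by $C\|\g\|_*$, has finite Dirichlet integral and has a limit. For any other solution $f$, apply the first paragraph to $f-v$.
\end{proof}

\subsection{Growth of the velocity and decay of the vorticity}

Put $\tilde\ue=\chi\ue$, $\tilde\omega=\curl\tilde\ue$ and $k_\rho(y)=\frac{2}{\pi\rho^4}(\rho^2-|y|^2)_+$. Then $\int k_\rho=1$ and
$$
(k_\rho*\tilde\omega)(x)=\frac4{\pi\rho^4}\int_{B(x,\rho)}(y-x)^\perp\cdot\tilde\ue(y)\,dy .
$$
Since $\ue-\tilde\ue$ is bounded and compactly supported, $\M(\ue)<\infty$ is equivalent to the case $\sigma=0$ of the condition
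\begin{equation}\label{ks}
|k_\rho*\tilde\omega|\le C\rho^{\sigma-1}\quad\text{in }\R^2\quad\text{for all }\rho>0 .
\end{equation}

\begin{Lemma}\label{Lgrowth}
Let $\ue=o(r)$ and let \eqref{ks} hold with $0\le\sigma<1$. Then $\ue=O(r^\sigma)$ if $\sigma>0$, and $\ue=O(\log r)$ if $\sigma=0$. If $\sigma=0$ and $\omega=O(1/r)$, then $\ue-\bar\ue(r)$ is bounded.
\end{Lemma}

\begin{proof}
Let $\phi_\rho=1_{B_\rho}/(\pi\rho^2)$ and $\ve_\rho=\phi_\rho*\phi_\rho*\phi_\rho*\tilde\ue$. We have $\partial_\rho\phi_\rho=\frac\rho4\Delta k_\rho$, and $\nabla\phi_\rho$ is a measure of total variation $2/\rho$. The function $d=\dv\tilde\ue$ is smooth with compact support, so $k_\rho*d$ also satisfies the bound \eqref{ks}. From
$$
\partial_\rho\ve_\rho=\tfrac{3\rho}4\,\phi_\rho*\phi_\rho*k_\rho*(\nabla^\perp\tilde\omega+\nabla d)
$$
we get $|\partial_\rho\ve_\rho|\le C\rho^{\sigma-1}$ and $|\partial_\rho\nabla\ve_\rho|\le C\rho^{\sigma-2}$. Since $\ue=o(r)$, we have $\nabla\ve_\rho(x)\to0$ as $\rho\to\infty$, and therefore $|\nabla\ve_\rho|\le C\rho^{\sigma-1}$. Thus $|\ve_r(x)-\ve_r(0)|\le Cr^\sigma$ for $|x|=r$.

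For $\sigma>0$ it remains to integrate $\partial_\rho\ve_\rho$ over $(0,r)$ at the points $x$ and $0$. For $\sigma=0$ we integrate over $(r^{-2},r)$, and use that $|\ue(x)-\ve_{r^{-2}}(x)|\le C$ by \eqref{reg}. Finally, if $\omega=O(1/r)$, then $|\partial_\rho\ve_\rho(x)|\le C/r$ for $\rho\le r/6$ and large $r$. Hence $|\ue(x)-\ve_r(0)|\le C$ on $C_r$.
\end{proof}

The next lemma is an exterior version of the Liouville theorem of M.~Bildhauer, M.~Fuchs and G.~Zhang \cite{BFZ}, and the proof follows their method.

\begin{Lemma}\label{Lthird}
If $\ue=O(r^\beta)$ with $0\le\beta<1/3$, then $\omega=o(1)$.
\end{Lemma}

\begin{proof}
Let $|x|=R$ be large, $U=R^\beta$, and let $\eta$ be a standard cut-off function in $B(x,R/2)$, equal to $1$ in $B(x,R/4)$. For an integer $n\ge1$ put $X=\int(\omega\eta)^{2n}$. Testing $L\omega=0$ with $\omega^{2n-1}\eta^{2n+2}$ gives
$$\int\omega^{2n-2}|\nabla\omega|^2\eta^{2n+2}\le CUX/R.$$
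By this and H\"older's inequality,
$$
X=-\int\ue\cdot\nabla^\perp(\omega^{2n-1}\eta^{2n})\le C\bigl(U^{3/2}R^{-1/2}+UR^{-1}\bigr)R^{1/n}X^{1-1/(2n)} .
$$
So $X^{1/(2n)}\le CR^{(3\beta-1)/2+1/n}$. If $|\omega(x)|\ge\varepsilon$, then by \eqref{reg} we have $|\omega|\ge\varepsilon/2$ in $B(x,c\varepsilon/R)$, and $X^{1/(2n)}\ge c(\varepsilon)R^{-1/n}$. For $2/n<(1-3\beta)/2$ this is impossible when $R$ is large.
\end{proof}

\section{Flows with decaying vorticity}\label{S3}

Throughout this section $\omega=o(1)$. By the maximum principle,
$$\mu(r):=\max_{C_r}|\omega|=\sup_{|x|\ge r}|\omega| .$$
We call $t>0$ {\it regular} if $\pm t$ are regular values of $\omega$ and of $\omega|_{C_1}$. By the Morse--Sard theorem almost every $t$ is regular. For such $t$ the set $\Gamma_t=\{x\in\Omega_0:|\omega|=t\}$ is a finite union of closed curves and of arcs with ends on $C_1$.

The field $(|\omega|-t)\ue-\nabla|\omega|$ is solenoidal in the bounded set $\{|\omega|>t\}$. The divergence theorem and then the coarea formula give, with $C$ independent of $t$,
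\begin{equation}\label{flux}
\int_{\Gamma_t}|\nabla\omega|\,ds\le C,\qquad \int_{\{|\omega|\le t\}}|\nabla\omega|^2dx\le Ct .
\end{equation}
In particular, $\nabla\omega\in L^2(\Omega_0)$. There are two possibilities.

\smallskip
{\sc Case I}. The vorticity has no zeros outside some disk.

{\sc Case II}. The vorticity has zeros outside every disk.

\subsection{Case I: vorticity of constant sign}

Here we may assume that $\omega>0$ in $\Omega_0$. Put $m(r)=\min_{C_r}\omega$. If $r$ is so large that $\mu(r)<m(1)$, then $\omega\ge m(r)$ for $1\le|x|\le r$. Hence $m$ is nonincreasing for large $r$.

\begin{Lemma}\label{LI}
In Case I we have $\F<0$, and there is $H\ge1$ such that for large $r$
\begin{equation}\label{harn}
\mu(2r)\le Hm(r),\qquad \max_{r/2\le|x|\le2r}|\ue|\ge c\,r^{1+\F/(2\pi)} .
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{id}, $\omega\ue-\nabla\omega=\nabla^\perp\Phi$ has zero flux through $C_1$. So for regular $t<m(1)$ the computation leading to \eqref{flux} gives
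\begin{equation}\label{exact}
\int_{\Gamma_t}|\nabla\omega|\,ds=-t\F,
\end{equation}
and $\F<0$.

Suppose that $l=\log(\mu(2r)/m(r))>0$, and let $E=\{m(r)<\omega<\mu(2r)\}$. On each circle $C_\rho$ with $r<\rho<2r$, the vorticity takes all values between $m(r)$ and $\mu(2r)$. Thus $l^2\le2\pi\rho\int_{C_\rho\cap E}|\nabla\log\omega|^2ds$. Integrating in $\rho$ and using \eqref{exact}, we get
$$l^2\le C\int_E|\nabla\log\omega|^2dx=C|\F|\,l .$$
This proves the first inequality.

Let $a(t)=\meas(B_1\cup\{\omega>t\})$. By the isoperimetric inequality and \eqref{exact}, for almost all $t<m(1)$,
$$4\pi a(t)\le\int_{\Gamma_t}|\nabla\omega|\,ds\int_{\Gamma_t}\frac{ds}{|\nabla\omega|}\le -t|\F|\,a'(t).$$
Therefore $a(t)\ge ct^{-4\pi/|\F|}$. Since $a(\mu(r))\le\pi r^2$, we obtain $\mu(r)\ge cr^{\F/(2\pi)}$. By the first inequality the same bound holds for $m(r)$. The circulation around $B(x,r/2)$, $|x|=r$, is then at least $cr^{2+\F/(2\pi)}$, which gives the second inequality.
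\end{proof}

\subsection{Case II: the total head pressure}

If $\omega\equiv0$, then $\Phi$ is constant and the lemmas of this subsection are trivial. So let $\omega\not\equiv0$.

No closed curve in $\{\omega\ne0\}$ winds around the origin. Otherwise, by the maximum principle, $\omega$ would have no zeros in the unbounded component of its complement. This has three consequences. First, every circle $C_r$ contains a zero of $\omega$. Second, the interior of a Jordan curve in $\{\omega\neq0\}$ lies in $\{|x|>1\}$, so the maximum principle applies there. In particular, for regular $t$, {\it every component of $\Gamma_t$ is an arc with ends on $C_1$}. Third, $\theta$ has a continuous branch on each component of $\{x\in\Omega_0:\omega\neq0\}$. We call these components {\it nodal domains}.

Every nodal domain meets $C_1$, by the maximum principle, and the analytic function $\omega|_{C_1}$ has finitely many zeros. So there are finitely many nodal domains, and each meets $C_1$ in finitely many arcs. We fix a branch of $\theta$ in each of them. Then $\theta$, $\psi$ and
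$$\gamma=\Phi-\omega\psi$$
are defined on $\{\omega\ne0\}$ and are bounded on its intersection with $C_1$.

\begin{Lemma}\label{Lgamma}
In Case II, $|\gamma|+|\omega\theta|\le C$ on $\{\omega\ne0\}$, and $|\Phi|\le C$ on $\{\omega=0\}$.
\end{Lemma}

\begin{proof}
The points $x$ for which $t=|\omega(x)|$ is regular are dense in $\Omega_0$, by analyticity. Take such a point. Since $\nabla\gamma=\nabla^\perp\omega-\psi\nabla\omega$, the derivative of $\gamma$ along $\Gamma_t$ has modulus $|\nabla\omega|$. An arc of $\Gamma_t$ joins $x$ to $C_1$, so $|\gamma(x)|\le C$ by \eqref{flux}.

Let $R_t=\max\{|y|:|\omega(y)|\ge t\}$. For $1<\rho<R_t$ the function $|\omega|$ takes all values in $[0,t]$ on $C_\rho$. Hence $t^2\le2\pi\rho\int_{C_\rho\cap\{|\omega|<t\}}|\nabla\omega|^2ds$, and \eqref{flux} yields $\log R_t\le C/t$. Consequently,
$$
\int_{t/2}^t\Bigl(\int_{\Gamma_\tau}\frac{ds}r\Bigr)d\tau=\int_{\{t/2<|\omega|<t\}}\frac{|\nabla\omega|}r\,dx\le(Ct)^{1/2}(2\pi\log R_{t/2})^{1/2}\le C .
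$$
So $\int_{\Gamma_\tau}ds/r\le C/t$ for some regular $\tau\in(t/2,t)$. Then $|\theta|\le C/t$ on $\Gamma_\tau$, and hence on the whole boundary of $\{|\omega|>\tau\}$. As $\theta$ is harmonic, $|\theta(x)|\le C/t$.

The first assertion follows by density. So does the boundedness in $\Omega_0$ of the continuous function $\Phi-\omega\psi_0=\gamma-\frac{\F}{2\pi}\omega\theta$, which gives the second.
\end{proof}

\begin{Lemma}\label{Lup}
In Case II, $\Phi\le C$ in $\Omega_0$. Hence $\omega\psi\le C$ on $\{\omega\neq0\}$.
\end{Lemma}

\begin{proof}
Take $T$ larger than the constant of Lemma~\ref{Lgamma} and than $\max_{C_1}\Phi$. Suppose that $G=\{\Phi>T\}$ is not empty. On $\overline G$ we have $|x|>1$, $\omega\ne0$ and $\omega\psi=\Phi-\gamma>\Phi-T\ge0$. So the function $z=(\Phi-T)/|\psi|$ is continuous on $\overline G$ and $0\le z<|\omega|$. It vanishes on $\partial G$ and tends to zero at infinity. Therefore it attains a positive maximum $z_0$ at some $x_0\in G$.

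The function $\Phi-z_0|\psi|$ has a local maximum at $x_0$. But $\psi$ has the sign of $\omega$, so by \eqref{id}
$$L(\Phi-z_0|\psi|)=|\omega|\,(|\omega|-z_0)>0\quad\text{at }x_0,$$
a contradiction.
\end{proof}

\begin{Lemma}\label{Lweak}
In Case II, $\meas\{|\omega|>t\}\le Ct^{-3}$ and $\omega=O(r^{-1/2})$. If also $\ue=o(r)$, then $\|1_{\Omega_0}\nabla\omega\|_*<\infty$.
\end{Lemma}

\begin{proof}
In a nodal domain where $\omega>0$ we have
$$\dv\bigl(\psi[(\omega-t)\ue-\nabla\omega]+(\omega-t)\nabla\psi\bigr)=\omega(\omega-t).$$
Integrate over its part where $\omega>t$, for regular $t$. The boundary term on $C_1$ is bounded. The term on $\Gamma_t$ is $\int\psi|\nabla\omega|\,ds$, which is at most $C/t$ by Lemma~\ref{Lup} and \eqref{flux}. Negative $\omega$ is treated by reflection. Thus $2t^2\meas\{|\omega|>2t\}\le C/t$.

Let $t=\mu(2R)$. On each $C_\rho$ with $R<\rho<2R$, the function $|\omega|$ takes all values in $[0,t]$. Hence
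$$Rt/2\le\int_{\{t/2<|\omega|<t\}}|\nabla\omega|\,dx\le Ct^{-3/2}t^{1/2},$$
i.e., $t\le CR^{-1/2}$.

Now \eqref{flux} gives $\int_{A_j}|\nabla\omega|^2\le C2^{-j/2}$. If $\ue=o(r)$, then $|\nabla\omega|\le C2^{3j}$ in $A_j$ by \eqref{reg}. The $j$-th term of the norm is therefore at most $C2^{j(4(q_0-2)-1/2)/q_0}=C2^{-j/21}$.
\end{proof}

The next lemma is the main geometric step. It says that $\Phi$ can be very negative only inside an eddy.

\begin{Lemma}\label{Leddy}
In Case II there is $T_0$ with the following property. Let $t=|\omega(x_0)|$ be regular, $T=-\Phi(x_0)\ge T_0$, and $\Lambda=|\psi(x_0)|$. Then $T/2\le t\Lambda\le2T$, and $x_0$ lies in a Jordan domain $E\subset\{|x|>1\}$ such that
$$
|\omega|>t/2\ \text{ in }\overline E,\qquad |\psi|\equiv\lambda\ \text{ on }\partial E\quad\text{for some }\lambda\in(\Lambda/2,3\Lambda/4).
$$
Moreover, $E$ contains a stagnation point $x_*$ with $p(x_*)\le-T/8$.
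\end{Lemma}

\begin{proof}
We may assume $\omega(x_0)>0$, and we work in the nodal domain $W$ containing $x_0$. For large $T_0$, Lemma~\ref{Lgamma} gives $\psi(x_0)=-\Lambda$ and $T/2\le t\Lambda\le2T$. Since $t$ is bounded, $\Lambda$ is large. In particular, $|\psi|<\Lambda/4$ on $C_1\cap W$.

Let $\lambda\in(\Lambda/2,3\Lambda/4)$ be such that $-\lambda$ is a regular value of $\psi|_W$. Follow an arc of $\Gamma_t$ from $x_0$ to $C_1$, and let $y_\lambda$ be its first point with $\psi=-\lambda$. Denote by $\Sigma_\lambda$ the component of $\{x\in W:\psi=-\lambda\}$ through $y_\lambda$. We claim that $\Sigma_\lambda\subset\{\omega>t/2\}$ for at least one such $\lambda$.

Suppose not. Then each $\Sigma_\lambda$ contains an arc which lies in
$$K=\{x\in W:\ t/2\le\omega\le t,\ \psi>-\Lambda\}$$
and joins a point where $\omega=t$ to a point where $\omega=t/2$. Along this arc $\Phi=\gamma-\lambda\omega$ changes by at least $\lambda t/2-C\ge T/16$. By \eqref{id}, the derivative of $\Phi$ along a streamline is at most $|\nabla\omega|$ in modulus. The coarea formula therefore gives
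\begin{equation}\label{low}
\int_K|\nabla\psi||\nabla\omega|\,dx\ge\frac{\Lambda T}{64}.
\end{equation}

On the other hand, let $f=(\psi+\Lambda)_+$. Let $\eta$ be the continuous function of $\omega$ which is $0$ for $\omega\le t/4$, is $1$ for $\omega\ge t/2$, and is linear in between. On the support of $\eta$ in $W$, Lemma~\ref{Lup} gives $\psi\le C/t\le\Lambda$, so that $f\le2\Lambda$. Multiply $\Delta\psi=\omega>0$ by $f\eta^2$ and integrate over $W$. The boundary term on $C_1$ is at most $C\Lambda$. By \eqref{flux},
$$
\int_K|\nabla\psi|^2dx\le\int_W|\nabla f|^2\eta^2dx\le4\int_Wf^2|\nabla\eta|^2dx+C\Lambda\le\frac{C\Lambda^2}t .
$$
Using \eqref{flux} again, we see that the left side of \eqref{low} is at most $C\Lambda$. For large $T_0$ this is a contradiction, and the claim is proved.

For the value $\lambda$ given by the claim, $\Sigma_\lambda$ is compact and does not meet $C_1$. So it is a Jordan curve. Let $E$ be its interior. By the maximum principle, $\omega>t/2$ and then $\psi<-\lambda$ in $E$. Since $\nabla\psi\ne0$ on $\Sigma_\lambda$, we have $\psi>-\lambda$ just outside $E$. The arc from $x_0$ to $y_\lambda$ lies in $\{\psi<-\lambda\}$, apart from its end, and therefore $x_0\in E$.

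At a minimum point $x_*$ of $\psi$ in $E$ we have $\ue=\mathbf0$ and
$$p=\Phi=\gamma+\omega\psi\le C-t\Lambda/2\le-T/8 .\qedhere$$
\end{proof}

\subsection{Case II: the pressure}

\begin{Lemma}\label{Lp}
In Case II, suppose that $\ue=O(\log r)$ and $|\Phi(x)|\le CS(2|x|)$ in $\Omega_0$. Then $\ue$ is bounded.
\end{Lemma}

\begin{proof}
Suppose that $S(R)\to\infty$. Let $N\ge4$ be an absolute constant, to be chosen below. There are arbitrarily large $R$ with
\begin{equation}\label{peak}
S(2R^N)\le N^2S(R).
\end{equation}
Indeed, otherwise the iteration $R_{n+1}=2R_n^N$ would give $S(R_n)\ge N^{2n}$ and $\log R_n\le CN^n$, contrary to $\ue=O(\log r)$.

Take a large $R$ satisfying \eqref{peak}, and put $S=S(R)$, $k=S^2/100$. For $1\le|x|\le R^N$ we have $|\Phi|\le CN^2S\le k/4$ and $-p\le N^4S^2$. Define in $B_{R^N}$
$$V=\log(-p/k)\ \text{ on }\ G=\{1<|x|<R^N:\ p<-k\},\qquad V=0\ \text{ elsewhere}.$$
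Since $k$ is large, $V$ vanishes near $C_1$. It is continuous, and $0\le V\le l:=\log(100N^4)$.

In $G$ we have $\frac32|p|\le|\ue|^2\le\frac52|p|$. So the second equation in \eqref{angle} becomes
$$
\dv(b\nabla V+\g)=0\ \text{ in }G,\qquad b=\frac{|p|}{|\ue|^2}\in\Bigl[\frac25,\frac23\Bigr],\qquad \g=\frac{\nabla^\perp\omega}{|\ue|^2}.
$$
Put $b=1/2$ and $\g=\mathbf0$ outside $G$. By Lemma~\ref{Lweak}, $\|\g\|_*\le C/k$. Hence Lemma~\ref{Llin} gives a solution $v$ of the same equation in $\R^2$ with $|v|\le1/2$.

The function $f=(V-v-1)_+$ vanishes where $V<1/2$, and $V-v$ solves the homogeneous equation in $G$. Thus $\dv(b\nabla f)\ge0$ in $B_{R^N}$. Moreover, $0\le f\le l$, and $f=0$ in $B_1$.

In the rest of the proof the constants are absolute. Apply Caccioppoli's inequality with the cut-off function which is $1$ in $B_{R^2}$, is $0$ on $C_{R^N}$, and is linear in $\log r$ in between. We get
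$$\int_{B_{R^2}}|\nabla f|^2dx\le\frac{Cl^2}{N\log R}.$$
Since $\bar f(1)=0$, for $1\le\rho\le R^2$ we have
$$\bar f(\rho)^2\le\frac{\log\rho}{2\pi}\int_{B_{R^2}}|\nabla f|^2dx\le \frac{Cl^2}{N}.$$
By Wirtinger's inequality, the mean of $f^2$ over $B_{2R}$ is also at most $Cl^2/N$. The local maximum principle \cite[Theorem~8.17]{GT} now gives
$$\sup_{B_R}f\le CN^{-1/2}\log(100N^4).$$
Choose $N$ so that the right side is at most $1/2$. Then $V\le2$ in $B_R$. Hence
$$|\ue|^2=2(\Phi-p)\le k/2+2e^2k<S^2\qquad\text{for }1\le|x|\le R,$$
which contradicts the definition of $S$.
\end{proof}

\section{Boundedness of solutions: proof of Theorem~\ref{T1}}\label{S4}

Necessity is obvious. Let $\ue=o(r)$ and $\M(\ue)<\infty$. By Lemmas~\ref{Lgrowth} and~\ref{Lthird}, $\ue=O(\log r)$ and $\omega=o(1)$. So Section~\ref{S3} applies.

\medskip
{\sc Case I}. For large $r$, condition \eqref{ks} at the origin gives $m(r)/2-Cr^{-2}\le C/r$. By \eqref{harn}, $\mu(r)\le C/r$. Hence $\ue-\bar\ue(r)$ is bounded, by Lemma~\ref{Lgrowth}, and it suffices to bound $\bar\ue$. For a solenoidal field, $\bar\ue'(r)$ is the mean of $\omega\ee_\theta$ over $C_r$, so
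\begin{equation}\label{mean}
|\bar\ue'(r)|\le\mu(r)\le C/r .
\end{equation}

Put $\lambda=4H$. We claim that there is $K$ such that for all large $R$
\begin{equation}\label{double}
|\bar\ue(R)|\ge K\quad\Longrightarrow\quad\lambda R\,m(\lambda R)\ge2R\,m(R).
\end{equation}
Rotate the axes so that $\bar\ue(R)=U\ee_1$ with $U\ge0$. Let $\varphi(x)=a_1(x_1/R)\,a_2(x_2/R)$, where $a_1,a_2\ge0$ are fixed smooth functions chosen as follows. The function $a_1$ increases from $0$ to $1$ on $[\frac12,\frac34]$, equals $1$ on $[\frac34,2\lambda]$, decreases to $0$ on $[2\lambda,2\lambda+1]$, and vanishes elsewhere. The function $a_2$ is supported in $[-\frac12,\frac12]$ and has integral $1$. On the support of $\varphi$ we have $|\ue-U\ee_1|\le C$.

The function $\hat\omega=\min\{\omega,m(R)\}$ satisfies $L\hat\omega\le0$ in the sense of distributions, so $\int\hat\omega(\Delta\varphi+\ue\cdot\nabla\varphi)\le0$. Where $\partial_1\varphi>0$ we have $\hat\omega=m(R)$, and where $\partial_1\varphi<0$ we have $\hat\omega\le\mu(2\lambda R)$. Therefore
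$$UR\,\bigl(m(R)-\mu(2\lambda R)\bigr)\le U\int\hat\omega\,\partial_1\varphi\,dx\le CR\,m(R).$$
For large $U$ this gives $\mu(2\lambda R)\ge m(R)/2$. By \eqref{harn}, $m(\lambda R)\ge m(R)/(2H)$, which is \eqref{double}.

Let $r_j=\lambda^jr_0$ with $r_0$ large, and $s_j=r_jm(r_j)$. The numbers $s_j$ are bounded. By \eqref{mean} and \eqref{harn},
$$|\bar\ue(r_{j+1})-\bar\ue(r_j)|\le\lambda r_j\mu(r_j)\le\lambda^2Hs_{j-1}.$$
Along any string of consecutive indices with $|\bar\ue(r_j)|\ge K$, the numbers $s_j$ at least double at each step. So their sum over the string is bounded by a constant independent of its length. Hence the sequence $\bar\ue(r_j)$ is bounded, and by \eqref{mean} so is $\bar\ue$.

\medskip
{\sc Case II}. By Lemma~\ref{Lp} it is enough to show that
\begin{equation}\label{PhiS}
|\Phi(x)|\le CS(2|x|).
\end{equation}
In view of Lemma~\ref{Lup}, and by density, we need only consider points $x_0$ as in Lemma~\ref{Leddy} with $r=|x_0|\ge4$. Put $S=S(2r)$. By Lemma~\ref{Lgamma}, after an increase of $T_0$,
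$$\Lambda\le|\psi_0(x_0)|+C/t\le CrS+\Lambda/2 .$$
Hence $\rho:=\min\{r/2,\Lambda/(4S)\}\ge c\Lambda/S$.

On $\partial E$ we have $|\psi-\psi(x_0)|>\Lambda/4$, while $|\nabla\psi|\le S$ in $E\cap B(x_0,r/2)$. It follows that $B(x_0,\rho)\subset E$. In this disk $\omega$ has constant sign and $|\omega|>t/2$. So \eqref{ks} gives $t/2\le C/\rho\le CS/\Lambda$. Thus $T\le2t\Lambda\le CS$, which is \eqref{PhiS}. Theorem~\ref{T1} is proved. \qed

\begin{proof}[Proof of Corollary~\ref{C1}]
Each of the last two conditions gives $\int_{B(x,\rho)}|\nabla\tilde\ue|\le C\rho$ for all disks. Hence $\ue\in BMO$ by Poincar\'e's inequality. Since $BMO\subset\dot B^0_{\infty,\infty}$, it suffices to treat the Besov condition.

Let $h$ be a bounded function with zero mean, supported in a disk of radius $\rho$, whose gradient has total variation at most $C/\rho$. Its Littlewood--Paley pieces satisfy $\|\Delta_jh\|_{L^1}\le C\min\{2^j\rho,(2^j\rho)^{-1}\}$, and so $|\int\ue h|\le C$. Taking for $h$ the components of $\rho^{-3}(y-x)^\perp1_{B(x,\rho)}$, we get $\M(\ue)<\infty$. Taking differences of normalized indicator functions of comparable disks, we see that the mean of $\ue$ over $B(y,\rho)$ is at most $C(\log(2+|y|)+|\log\rho|)$ in modulus.

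Let $|x|$ be large and $|\ue(x)|\ge4$. Choose $y\in B(x,1)$ maximizing $(1-|y-x|)|\ue(y)|$, and put $K=|\ue(y)|\ge|\ue(x)|$. Then $|\ue|\le2K$ in $B(y,2/K)$. By \eqref{reg}, $\ue(y)$ differs from the mean of $\ue$ over $B(y,K^{-2})$ by at most $C$. Thus $K\le C(\log|x|+\log K)$. So $\ue=O(\log r)$, and Theorem~\ref{T1} applies.
\end{proof}

\section{Stagnation points: proof of Theorem~\ref{T2}}

By Lemma~\ref{LI}, the assumption \eqref{H} excludes Case~I. This is its only use apart from $\omega=o(1)$ and $\ue=o(r)$. Lemmas~\ref{Lup} and~\ref{Lweak} give the upper bound for $\Phi$ and the first two assertions in \eqref{univ}. Since $\tilde\omega\in L^{3,\infty}(\R^2)$, we have $\int_{B(x,\rho)}|\tilde\omega|\le C\rho^{4/3}$. So \eqref{ks} holds with $\sigma=1/3$, and $\ue=O(r^{1/3})$ by Lemma~\ref{Lgrowth}.

If $\ue$ is bounded, then $\Phi$ is bounded by \eqref{PhiS}, and hence so is $p$. Thus (i) implies (ii). Clearly (ii) implies (iii).

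Assume (iii). By Lemmas~\ref{Lup} and~\ref{Leddy}, $\Phi$ is bounded. Put $z=x_1+ix_2$, $w=u_1-iu_2$ and $\Xi=\chi\,(\Phi+i\omega)$. For $|z|>2$ the system \eqref{NS} gives
$$\partial_{\bar z}(w^2)=-2\,\partial_z\Xi .$$
The function $\Xi$ is smooth and bounded, and $\nabla\Xi=O(r^3)$ by \eqref{reg} and \eqref{id}. Its modified Beurling transform
$$
Q(z)=\frac2\pi\,\mathrm{p.v.}\!\int_{\R^2}\Bigl(\frac1{(\zeta-z)^2}-\frac1{\zeta^2}\Bigr)\Xi(\zeta)\,dA(\zeta)
$$
satisfies $\partial_{\bar z}Q=-2\partial_z\Xi$. Also $Q=O(\log r)$: we use the gradient bound for $|\zeta-z|<r^{-3}$, and the boundedness of $\Xi$ elsewhere.

The function $w^2-Q$ is holomorphic for $|z|>2$ and is $O(r^{2/3})$. It is therefore bounded near infinity, and $|\ue|^2=O(\log r)$. Now Lemma~\ref{Lp} gives (i). \qed

\section{Finiteness of the Dirichlet integral: proof of Theorem~\ref{T3}}

We are again in Case~II. By Theorem~\ref{T2}, $\ue$ and $p$ are bounded. We may assume $|\ue|\ge c$ in $\Omega_0$.

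\medskip
{\sc Step 1. The pressure and the direction of the flow.} Apply Lemmas~\ref{Llin} and~\ref{Lweak} to the second equation in \eqref{angle}. They show that $\nabla p\in L^2(\Omega_0)$ and that $p$ has a limit, which we take to be $0$.

By the first equation in \eqref{angle}, $\nabla\vartheta\in L^2(\Omega_0)$. So $\ue$ has winding number zero on the circles $C_r$, and $\vartheta$ is single-valued. Since $\dv(|\ue|^2\nabla\vartheta-\nabla\omega)=0$, Lemma~\ref{Llin} shows that $\vartheta$ has a limit too. After a rotation and an enlargement of $R_0$, we have for some $\delta>0$
\begin{equation}\label{cone}
u_1\ge\delta,\qquad|u_2|\le u_1/2,\qquad\Phi\ge\delta\qquad\text{in }\Omega_0 .
\end{equation}

Since $Le^{\delta x_1}\le0$, the maximum principle gives $|\omega|\le Ce^{\delta x_1}$. By interior estimates and \eqref{id}, the same bound holds for $|\nabla\omega|$ and $|\nabla\Phi|$. Thus there is a constant $\Phi_\infty\ge\delta$ such that
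\begin{equation}\label{up}
|\Phi-\Phi_\infty|\le Ce^{\delta x_1}\qquad\text{for }x_1\le-2 .
\end{equation}

\medskip
{\sc Step 2. An $L^1$ estimate.} By \eqref{id} and $2\Phi-|\ue|^2=2p$,
$$
L\sqrt{2\Phi}=\frac{2\Phi\,\omega^2-|\nabla\Phi|^2}{(2\Phi)^{3/2}}=\frac{2p\,\omega^2-2\omega\nabla\psi\cdot\nabla^\perp\omega-|\nabla\omega|^2}{(2\Phi)^{3/2}} .
$$
Put $f=|\sqrt{2\Phi}-\sqrt{2\Phi_\infty}|$ and $h=|p|\,\omega^2+|\omega||\nabla\omega|+|\nabla\omega|^2$. Then $f$ is bounded and comparable to $|\Phi-\Phi_\infty|$. By Kato's inequality, $Lf\ge-Ch$ in the sense of distributions.

For large $R$ we test this inequality with
$$
\eta(x)=\chi(x)\,\alpha(y_1)\Bigl(5-y_1-\sqrt{1+y_2^2}\,\Bigr)_+^3,\qquad y=x/R,
$$
where $\alpha\ge0$ is smooth, $\alpha=0$ on $(-\infty,-3]$ and $\alpha=1$ on $[-2,\infty)$. The support of $\eta$ lies in $B_{9R}$, and
$$\int f\,(\Delta\eta+\ue\cdot\nabla\eta)\,dx\ge-C\int h\eta\,dx .$$
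The terms containing $\Delta\eta$ or $\nabla\chi$ are bounded uniformly in $R$. So is the term containing $\alpha'$, by \eqref{up}. By \eqref{cone}, the remaining part of $\ue\cdot\nabla\eta$ is nonpositive, and it is at most $-c/R$ for $2\le|x|\le R$. Hence
\begin{equation}\label{L1}
\frac1R\int_{\Omega_0\cap B_R}|\Phi-\Phi_\infty|\,dx\le C+C\int_{\Omega_0\cap B_{9R}}h\,dx .
\end{equation}

\medskip
{\sc Step 3. Conclusion.} Let $D(R)=\int_{\Omega_0\cap B_R}\omega^2dx$. Test the equation $L(\Phi-\Phi_\infty)=\omega^2$ with $\chi$ times a standard cut-off function in $B_R$. This shows that $D(R/2)$ is bounded by a constant multiple of the right side of \eqref{L1}. Since $p\to0$ and $\nabla\omega\in L^2(\Omega_0)$, for every $\varepsilon>0$ we obtain
$$D(R)\le C_\varepsilon+\varepsilon D(18R).$$
Also $D(R)\le CR^2$. Taking $\varepsilon=18^{-3}$ and iterating, we find that $\omega\in L^2(\Omega_0)$.

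For the same cut-off functions $\eta$, the identity $\|\nabla\ve\|_{L^2}^2=\|\curl\ve\|_{L^2}^2+\|\dv\ve\|_{L^2}^2$ with $\ve=\eta\ue$ gives
$$\int|\nabla\ue|^2\eta^2dx\le C\int\omega^2\eta^2dx+C\int|\ue|^2|\nabla\eta|^2dx\le C .$$
So \eqref{D} holds. By \cite[Theorem~1.2]{KPR2}, $\ue$ converges uniformly to a constant vector, and this vector is nonzero by assumption. \qed

\end{document}
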